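\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Representations of fundamental groups of algebraic manifolds
and their restrictions to arbitrary subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety, $Z\subset X$ a connected subvariety, and $\rho$ a linear representation of $\pi_1(X)$. If $\rho$ comes from a variation of Hodge structure, so does its restriction to $Z$. Jost and Zuo [JZ] proved a converse when $Z$ is a reduced fibre, with smooth components, of a fibration $f:X\to Y$. They assume that $\rho$ is Zariski dense in an almost simple group and does not factor through $f$. For smooth fibres, related theorems are due to Katzarkov and Pantev [KP], Landesman and Litt [LL], and Esnault and Kerz [EK]; the last two papers allow quasi-projective fibres. The converse is also known when $\pi_1(Z)$ surjects onto $\pi_1(X)$, see [S1], [JZ], [EK].

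These results share a piece of group theory. In each case the image of $\pi_1(Z)$ contains a large normal subgroup of $\pi_1(X)$. If $\rho$ is irreducible on a normal subgroup, Schur's lemma recovers $\rho$ from its restriction, up to scalars. For other subgroups this fails, however large the monodromy: a Zariski dense representation of a free group on two generators extends freely to a third generator. The harmonic maps to buildings used in [JZ] show that, if $\rho$ can be deformed with its restriction to $Z$ kept fixed, then $Z$ is contracted by a morphism. But this morphism may be birational, and then it provides no normal subgroup.

We show that neither a fibration nor a normal subgroup is needed. Let $Z$ be any connected subvariety, possibly singular, reducible or contractible to a point, on which $\rho$ is irreducible. Then $\rho$ can be deformed with its restriction to $Z$ kept fixed only in one obvious case: it is induced from a finite \'etale covering, and can be twisted there by characters which are trivial over $Z$ (Thm.~2). It follows that a representation which is not induced comes from a complex, or rational, variation of Hodge structure as soon as it does so on the components of $Z$ (Thm.~1a, b). We obtain an integral variation when $Z$ is an arbitrary fibre as in [JZ], and also when $Z$ is any smooth subvariety on which $\rho$ is of geometric origin (Thm.~1c and the Corollary).

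The method is to study the equivariant harmonic map as a function of the representation. The deformations in question form a complete hyperk\"ahler manifold $N$, and their harmonic maps all take the same value at a point of $Z$. The first Taylor coefficient at this point that varies is a holomorphic function of linear growth on $N$. Such a function forces $N$ to carry a parallel vector field. Along the resulting flat directions all Taylor coefficients are polynomials, and this identifies the deformation with a twist by characters.

{\bf Remark} We do not prove integrality for an arbitrary $Z$ from the sole assumption that the restriction is an integral variation; see Remark~2. Noncompact $X$ are not treated.

\section{Results and proofs}

Throughout, $X$ is smooth, connected and projective, and $Z$ is a connected projective variety with a morphism to $X$, for instance a subvariety. Let $Z_1,\dots,Z_m$ be desingularizations of the irreducible components of $Z$. We write $\rho|_Z$ and $\rho|_{Z_i}$ for the induced representations of $\pi_1(Z)$ and $\pi_1(Z_i)$.

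{\bf Theorem 1} {\sl Let $\rho:\pi_1(X)\to SL_n(\C)$ be primitive, and suppose that $\rho|_Z$ is irreducible.

{\bf a)} If every $\rho|_{Z_i}$ comes from a $\C$-variation of Hodge structure, so does $\rho$.

{\bf b)} If every $\rho|_{Z_i}$ comes from a $\Q$-variation of Hodge structure, so does $\rho$.

{\bf c)} $\rho$ comes from a $\Z$-variation of Hodge structure in each of these cases:

i) every $\rho|_{Z_i}$ does, and the image of $\pi_1(Z)$ contains a normal subgroup $\Lambda$ of $\pi_1(X)$ on which $\rho$ is irreducible;

ii) $Z$ is smooth and $\rho|_Z$ is of geometric origin.}

An irreducible representation is {\em primitive} if it is not induced from a proper subgroup of finite index. This is automatic if the Zariski closure of its image is connected. The $\rho|_{Z_i}$ are allowed to be reducible.

A representation {\em comes from} a variation if it is a direct factor of the complex local system underlying a polarized variation. By [S1, proof of Thm.~5], a semisimple representation comes from a $\Q$-variation exactly when its traces are algebraic and all its Galois conjugates come from $\C$-variations. It comes from a $\Z$-variation exactly when, in addition, its traces are algebraic integers. It is {\em of geometric origin} if on a dense Zariski open set it is a direct factor of $R^k\pi_*\C$, with $\pi$ smooth and projective.

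{\bf Corollary} {\sl Let $G\subset SL_n$ be connected and semisimple, and $\rho:\pi_1(X)\to G$.

{\bf a)} If $\rho(\pi_1(Z))$ is Zariski dense in $G$, then the assertions of Theorem 1 hold for $\rho$, where in i) we ask that $\rho(\Lambda)$ be Zariski dense.

{\bf b)} Let $G$ be almost simple, $\rho$ Zariski dense, and $Z$ any fibre of a fibration $f:X\to Y$, with its reduced structure. Suppose that $\rho$ has infinite image on the general fibre. If every $\rho|_{Z_i}$ comes from a $\Z$-variation of Hodge structure, so does $\rho$.}

Part b) is [JZ, Thm.~1] without the conditions on the fibre. The hypothesis made there, that $\rho$ does not factor through $f$, serves to make the image on the general fibre infinite, and we use it in this form.

{\bf Remark 1} Neither hypothesis of Theorem 1 can be omitted. Take an elliptic surface over a curve of genus two, with a triple fibre $Z$. Pull back a general $SL_2$-representation of the base orbifold with local monodromy of order three. It is Zariski dense and does not come from a variation, although on $Z$ it is the sum of two distinct characters of finite order.

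Next, let the quaternion group $Q_8$ act freely on a simply connected projective manifold $P$, and through $Q_8/\langle i\rangle=\{\pm1\}$ on an elliptic curve $A$. Put $X=(A\times P)/Q_8$ and $Z=(0\times P)/Q_8$. Induce from $A\times(P/\langle i\rangle)$ the product of a nonunitary character of $\pi_1(A)$ and a faithful character of $\langle i\rangle$. The result is irreducible with finite image on $Z$, but does not come from a variation on $X$.

{\bf Remark 2} One would like to have Theorem 1b with $\Z$ in place of $\Q$, for every $Z$. This is not formal, since $\Q$-variations need not be integral [BL], and we leave it open. For smooth $Z$ it would follow from case ii) and Simpson's conjecture that $\Z$-variations are of geometric origin [S2, Conj.~12.4].

As in [JZ], we deduce Theorem 1 from a statement on the restriction morphism between moduli spaces of $SL_n$-representations,
$$r:M_B(X)\to\prod_{i=1}^m M_B(Z_i),$$
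together with the following criterion.

{\bf Theorem} (Simpson [S1, Cor.~4.2]) {\sl A point of $M_B(X)$ comes from a $\C$-variation of Hodge structure if and only if it is fixed by the action of $\C^*$ which rescales the Higgs field.}

{\bf Theorem 2} {\sl Let $\rho:\pi_1(X)\to SL_n(\C)$, and suppose that $\rho|_Z$ is irreducible. The following are equivalent.

{\bf a)} $\rho$ is not an isolated point of $r^{-1}(r(\rho))$.

{\bf b)} $\rho=e_*\rho'$ for a connected finite \'etale covering $e:X'\to X$ and a representation $\rho'$ of $\pi_1(X')$, and there is a nonzero class $\eta\in H^1(X',\C)$ with $e_*\eta=0$ which vanishes on $Z\times_XX'$.

In particular, if $\rho$ is primitive, it is an isolated point of $r^{-1}(r(\rho))$.}

Thus an irreducible representation of $\pi_1(Z)$ has only finitely many primitive extensions $\pi_1(X)\to SL_n(\C)$. If it is rigid, all these extensions are rigid.

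{\sl Proof of Theorem 1 a), b)}\quad The map $r$ commutes with $\C^*$. In a), the connected set $\C^*\rho$ therefore lies in $r^{-1}(r(\rho))$. By Theorem 2 it is a point, and Simpson's theorem applies. In b), $\rho$ is an isolated point of a fibre defined over $\overline\Q$, so its traces are algebraic. Its Galois conjugates satisfy the hypotheses of a).

{\sl Proof of c), case i)}\quad By b) we may assume that $\rho$ has values in a number field $L$. Let $v$ be a finite place. A semisimple representation which is $v$-bounded on every $Z_i$ is $v$-bounded on $Z$, see [LR], [JZ, proof of Thm.~2a] and [CDY]. The reason is that the pluriharmonic map to the building [GS] is constant over each $Z_i$, hence on the universal covering of $Z$. By Burnside's theorem, the ${\cal O}_v$-span of $\rho(\Lambda)$ is then a lattice in the matrix algebra $M_n(L_v)$. It is stable under conjugation by every $\rho(\gamma)$. Hence the ratios of the eigenvalues of $\rho(\gamma)$ are units at $v$. As $\det\rho(\gamma)=1$, so are the eigenvalues.

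{\sl Proof of c), case ii)}\quad We adapt the counting argument of Esnault and Groechenig [EG], with Theorem 2 in place of cohomological rigidity. By the Lefschetz theorem we may assume that $Z$ is a curve. Let $\rho$ be a factor of $R^k\pi_*\C$ on $Z^0\subset Z$. Variations extend across punctures with trivial monodromy, so b) applies, and only integrality remains.

Let $S$ be the set of classes of primitive $\sigma:\pi_1(X)\to SL_n(\C)$ such that $\sigma|_{Z^0}$ is an irreducible constituent of $R^k\pi_*\C$. By Theorem 2 it is finite, and it is stable under ${\rm Aut}(\C)$. Fix a prime $p$ and an isomorphism $\C\cong\overline\Q_p$. It suffices to show that all members of $S$ are $p$-bounded.

Choose a prime $l\ne p$ and $\C\cong\overline\Q_l$ such that all members of $S$ have values in $SL_n({\cal O})$, where $\cal O$ is the ring of integers of a finite extension of $\Q_l$. Spread out $X,Z,Z^0,\pi$, and take a good reduction over a finite field $\mathbb F$. We choose its characteristic $q$ prime to $lp$ and to the order of $SL_n$ over the residue field of $\cal O$. The specialization maps of geometric fundamental groups, tame in the case of $Z^0$, are surjective and are bijective on prime-to-$q$ quotients [SGA1, X, XIII]. Let $S_l$ and $S_p$ be the sets of lisse $l$-adic and $p$-adic sheaves on $X_{\overline{\mathbb F}}$ which satisfy the conditions defining $S$. Specialization identifies $S_l$ with $S$, and embeds $S_p$ into the set of $p$-bounded members of $S$. So it is enough to find an injection $S_l\to S_p$.

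Frobenius permutes the finite set $S_l$. After enlarging $\mathbb F$, each $\sigma\in S_l$ therefore descends to a lisse sheaf on $X_{\mathbb F}$ with trivial determinant [De, 1.3]. By Drinfeld's theorem [Dr, Thm.~1.1], in the form used in [EG], an irreducible lisse $l$-adic sheaf with finite determinant on a smooth variety over $\mathbb F$ has a $p$-adic companion. This is an irreducible lisse sheaf with the same Frobenius polynomials under $\overline\Q_l\cong\overline\Q_p$. Let $\sigma'$ be the companion of $\sigma$.

Pull back to any smooth variety, and enlarge $\mathbb F$ so that all constituents are geometrically irreducible. Each is a constant twist of a sheaf with finite determinant. By Chebotarev's theorem, taking companions matches the constituents of $\sigma$ with those of $\sigma'$. In the same way it matches the constituents of $R^k\pi_*\overline\Q_l$ and $R^k\pi_*\overline\Q_p$, which have the same Frobenius polynomials by the Weil conjectures. Now an irreducible sheaf is induced from a covering of degree $b$ exactly when its pull back has a constituent of rank $n/b$. Hence $\sigma'\in S_p$. Finally, if $\sigma_1'$ and $\sigma_2'$ are geometrically isomorphic, they differ by a constant twist, and then so do $\sigma_1$ and $\sigma_2$. This gives the injection.

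{\sl Proof of the Corollary}\quad For a), apply Theorem 1 to each irreducible $G$-submodule of $\C^n$. For b), let $\Lambda$ be the image of the fundamental group of a general fibre. It is normal in $\pi_1(X)$. It lies in the image of $\pi_1(Z)$, because $Z$ is a deformation retract of a neighbourhood and this neighbourhood contains general fibres. The Zariski closure of $\rho(\Lambda)$ is an infinite normal subgroup of $G$, hence is $G$. So a) applies.

{\sl Proof of Theorem 2}\quad Assume b). The representations $\rho_t=e_*(\rho'\otimes\exp(t\eta))$ have trivial determinant and constant restriction to $Z$. The pull back $e^*\rho_t$ has the summand $\rho'\otimes\exp(t\eta)$, whose determinant varies with $t$. Since $e^*\rho$ has only finitely many summands up to isomorphism, $\rho_t$ is not constant in $M_B(X)$. This gives a).

Now assume a). Then $n\ge2$ and $\dim Z>0$. Fix a base point in $Z$, and a smooth complete intersection curve $C\subset X$ through its image. Let $o$ denote the base point of all universal coverings. Choose also smooth complete intersection curves $C_i\subset Z_i$. The maps $\pi_1(C)\to\pi_1(X)$ and $\pi_1(C_i)\to\pi_1(Z_i)$ are onto. The signs $\lesssim$ and $\asymp$ will involve constants independent of the representation. We shall use the following known facts.

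(A) ([C], [S1, \S\S1, 2]) A semisimple representation $\sigma$ has a pluriharmonic metric. This is a real analytic map $h$ from $\tilde X$ to the positive Hermitian matrices of determinant one, with
$$h(\gamma x)=(\sigma(\gamma)^{-1})^\dagger\,h(x)\,\sigma(\gamma)^{-1},$$
where $\dagger$ is the conjugate transpose. It is unique up to flat automorphisms. The Higgs field is $\theta=-\frac12h^{-1}\partial h$. Each class in $H^1(X,{\rm ad}\,\sigma)$ has a unique harmonic representative. Pluriharmonic metrics and harmonic 1-forms are preserved by pull back to other smooth projective varieties, and so is semisimplicity. They vary smoothly in families of irreducible representations.

(B) ([H], [S3]) The irreducible locus ${\cal H}\subset M_B(C)$ is a hyperk\"ahler manifold. On harmonic forms $\alpha$ the metric is $g=\frac12\int_C|\alpha|^2$, and
$$J\alpha=i\alpha,\qquad I\alpha=i(\alpha^{0,1})^*-i(\alpha^{1,0})^*,\qquad K=IJ,$$
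where $*$ is the $h$-adjoint. Here $J$ is the complex structure of $M_B(C)$, and $I$ is that of the moduli space of Higgs bundles. Up to constants, $\omega_I$ and $\omega_K$ are the real and imaginary parts of $\int_C\tr(\alpha\wedge\alpha')$. The action of $\C^*$ is $I$-holomorphic and has weight one on the holomorphic symplectic form $\Omega=\omega_J+i\omega_K$. The unit circle acts isometrically, preserving even the pointwise norm of harmonic forms.

Let $E$ be the vector field generating $\theta\mapsto e^s\theta$, and put
$$\ell=1+\|\theta\|_{L^2(C)}.$$
Then $|d\ell|\le1$. Also $|E|\le\ell$, because $E$ is the harmonic projection of the variation $\dot\theta=\theta$.

(C) ([S1, Lemma 2.7 and its proof]) Write $\theta=\vartheta\,dw$ in a local coordinate on $C$. Then $\Delta\log|\vartheta|^2\gtrsim|[\vartheta,\vartheta^*]|^2/|\vartheta|^2$. So $\log|\vartheta|$ is subharmonic, $\sup|\theta|\lesssim\ell$, and $\ell$ is proper on $M_B(C)$. Let $H$ run through the coordinates of the differentials $\tr\theta^j$, $2\le j\le n$, in fixed bases. These functions are $I$-holomorphic, and
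\begin{equation}\label{hit}
EH=jH,\qquad |dH|\lesssim\ell^{j-1},\qquad 1+\sum_H|H|^{1/j}\asymp\ell .
\end{equation}
For the last estimate, apply the differential inequality at a maximum of $|\theta|$, and use $|[\vartheta,\vartheta^*]|\gtrsim|\vartheta|^2-\sum|\lambda|^2$, where $\lambda$ runs through the eigenvalues.

(D) Let $v$ be a tangent vector to a holomorphic family of irreducible representations $\sigma$ of $\pi_1(X)$. Its harmonic form has a unique trace free primitive $\varphi_v$ on $\tilde X$ with
$$\varphi_v(\gamma x)=\sigma(\gamma)\varphi_v(x)\sigma(\gamma)^{-1}+(v\sigma(\gamma))\sigma(\gamma)^{-1}.$$
Adding a harmonic form to the flat connection keeps the metric harmonic to first order. Hence the variation of $h=h(\sigma,x)$ is
\begin{equation}\label{var}
vh=-(h\varphi_v+\varphi_v^\dagger h).
\end{equation}
Fix $x\in\tilde C$. The operator $v-\varphi_v(x)$ is the pull back of the natural connection on the universal bundle over $\cal H$ at the point $x$. Its curvature is invariant under $I,J,K$, see [GN] and [HH, \S7.2]. By (\ref{var}) and $\varphi_{Jv}=i\varphi_v$, it is the Chern connection of $h(\cdot,x)$ on the trivial $J$-holomorphic bundle.

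(E) Consider a complete manifold with ${\rm Ric}\ge0$. The gradient of a harmonic function at the centre of a ball of radius $R$ is at most a constant times $R^{-1}$ times its oscillation on the ball [CY]. Harmonic functions of at most linear growth form a finite dimensional space [LT]. The mean of a bounded subharmonic function over concentric balls tends to its supremum as $R\to\infty$ [L].

Let $M\subset\cal H$ be the irreducible locus of $M_B(X)$, and $\cal M$ its normalization.

{\bf Claim 1} {\sl $\cal M$ is smooth and is immersed in $\cal H$ as a hyperk\"ahler submanifold. The connected components of the fibres of $r$ on $\cal M$ are the leaves of a parallel distribution $\cal K$, invariant under $I,J,K$ and under the circle action.}

{\sl Proof of Claim 1}\quad The first assertion is a case of results of Verbitsky [V]; we recall the argument. A symmetric bilinear map $B$ between quaternionic vector spaces which is $I$-linear and $J$-linear must vanish, since
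\begin{equation}\label{quat}
IJB(v,v')=B(Iv,Jv')=JIB(v,v').
\end{equation}
The closed set $M$ is analytic for $J$. It is also analytic for $I$, as the proper image of a moduli space of Higgs bundles on $X$ [S3]. On the dense open set where $M$ is smooth for both, its second fundamental form vanishes by (\ref{quat}). Take a local irreducible branch of $M$ at any point, and a sequence of such smooth points on the branch converging to that point. Apply the exponential map to balls of a fixed small radius in their tangent spaces. By analytic continuation, the images are quaternionic submanifolds contained in the branch. A subsequence converges to a quaternionic submanifold through the given point. It has the dimension of the branch, so it equals the branch. Thus all branches are smooth and quaternionic.

Represent tangent vectors of $\cal M$ by harmonic forms on $X$, and put $g_Z=\frac12\sum_i\int_{C_i}|\alpha|^2$. This semidefinite form is invariant under $I,J,K$ and under the circle. Two of its three associated 2-forms are the real and imaginary parts of $\sum_i\int_{C_i}\tr(\alpha\wedge\alpha')$, up to constants. They are closed, being locally pulled back from constant forms on affine spaces of connections. By the circle action the third is closed too. So $g$ and $g+g_Z$ are both K\"ahler for $I$ and $J$. By (\ref{quat}) their Levi-Civita connections agree. Hence $g_Z$ is parallel, and so is its kernel $\cal K$.

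A vector lies in $\cal K$ exactly when its class vanishes in every $H^1(C_i,{\rm ad}\,\sigma)$. So $r$ is constant on leaves. Conversely, along a smooth path in a fibre of $r$, the semisimple representations $\sigma|_{C_i}$ stay in one conjugacy class. Such a path is therefore tangent to $\cal K$. Claim 1 follows.

By a), there is a leaf $N$ of positive dimension through a point above $\rho$. It is a hyperk\"ahler manifold, hence Ricci flat. For $J$ it is a connected closed algebraic subvariety of $\cal M$. Put $\tau=\rho|_Z$.

{\bf Claim 2} {\sl The function $\ell$ is proper on $N$, and $N$ is complete. The points of $N$ are represented by a $J$-holomorphic family of homomorphisms $\sigma$ with $\sigma|_Z=\tau$. After a fixed change of basis, $h(\sigma,o)=1$ and $\varphi_v(o)=0$ for all $\sigma\in N$ and $v\in T_\sigma N$.}

{\sl Proof of Claim 2}\quad The first step is an archimedean form of the argument of [LR]. Represent $\gamma\in\pi_1(Z)$ by a finite chain of images of smooth paths in the $Z_i$. The length of its image under $h(\sigma,\cdot)$ depends only on the classes of the $\sigma|_{Z_i}$, so it is constant on $N$. This length bounds the eigenvalues of $\sigma(\gamma)$. Hence the regular function $\tr\sigma(\gamma)$ is bounded on $N$, and so is constant.

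Since $\tau$ is irreducible, $\sigma|_Z$ is conjugate to $\tau$ for $\sigma\in N$, and also for all limits of such $\sigma$ in $M_B(X)$. These limits are thus irreducible, and $N\to M_B(X)$ is proper. So $\ell$ is a proper Lipschitz function on $N$, which gives completeness. By Schur's lemma each class has a unique representative with $\sigma|_Z=\tau$. It varies holomorphically, since the orbit of $\tau$ is isomorphic to $PGL_n$.

For $\sigma,\sigma'\in N$, the continuous section $h(\sigma,\cdot)^{-1}h(\sigma',\cdot)$ of ${\rm End}\,\tau$ over $Z$ is flat on each $Z_i$ by (A). So it is flat on $Z$, hence scalar, hence equal to $1$. Similarly $\varphi_v$ descends to a section of ${\rm ad}\,\tau$ over $Z$, because $v\sigma$ vanishes on $\pi_1(Z)$. On each $Z_i$ its differential is harmonic and exact, hence zero. So this section is flat and trace free, and it vanishes. This proves Claim 2.

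Take a coordinate $w$ on $\tilde C$, centred at $o$ and defined near $|w|\le1$. Expand
$$h(\sigma,w)=1+\sum_{k+k'\ge1}h_{kk'}(\sigma)\,w^k\bar w^{k'}.$$

{\bf Claim 3} {\sl Each $h_{kk'}$ is bounded by a constant times a power of $\ell$. There is a nonconstant $I$-holomorphic function $F$ on $N$ with $|F|\lesssim\ell$.}

{\sl Proof of Claim 3}\quad Let $d\ge1$ be the least order of vanishing of $\varphi_v|_{\tilde C}$ at $o$, over all nonzero $v\in TN$. It is finite by analyticity. The harmonicity of $d\varphi_v$ expresses $\partial_w\partial_{\bar w}\varphi_v$ linearly in the first derivatives of $\varphi_v$. So the term of degree $d$ is a harmonic polynomial:
$$\varphi_v=a(v)w^d+b(v)\bar w^d+O(|w|^{d+1}).$$
By (\ref{var}), the $h_{kk'}$ with $k+k'<d$ are constant on $N$, and
$$v\,h_{d0}=-(a(v)+b(v)^\dagger).$$
By (B), $I$ sends $(a,b)$ to $(ib^\dagger,-ia^\dagger)$. Hence $h_{d0}$ is $I$-holomorphic. Since $J$ sends $(a,b)$ to $(ia,ib)$, the derivatives of $h_{d0}$ along $v$ and $Jv$ both vanish only if $a(v)=b(v)=0$. So $h_{d0}$ has a nonconstant entry $F$.

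Put $\mu(s)=\max_{|w|\le s}|\vartheta|$, and let $\epsilon=\epsilon(\sigma)\le1$ be maximal with $\epsilon\mu(\epsilon)\le1$. On the disc $|w|\le\epsilon$, the matrices $h$, $h^{-1}$ and $\epsilon\,dh$ are bounded independently of $\sigma$. Interior estimates for the rescaled harmonic map give
\begin{equation}\label{der}
|\nabla^kh|\lesssim\epsilon^{-k}\qquad\mbox{on }|w|\le\epsilon/2
\end{equation}
for each $k$. Both estimates of the claim will follow from $\epsilon^{-d}\lesssim\ell$.

To prove this we may assume $\epsilon<2^{-d}$. Then $\mu(\epsilon)=1/\epsilon$, and $s=\epsilon^{1+1/d}$ is less than $\epsilon/2$. The terms of degree less than $d-1$ in the Taylor series of $\partial_wh$ do not depend on $\sigma$. So (\ref{der}) gives
$$\mu(s)\lesssim1+s^{d-1}\epsilon^{-d}\lesssim\epsilon^{-1/d}.$$
Apply the three circles theorem to the subharmonic function $\log|\vartheta|$, with radii $s<\epsilon<1$. We get
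$$\epsilon^{-d-1}=\mu(\epsilon)^{d+1}\le\mu(s)^d\mu(1)\lesssim\epsilon^{-1}\ell ,$$
which proves Claim 3.

The action of $\C^*$ need not preserve $N$. The next claim supplies a substitute.

{\bf Claim 4} {\sl There is an $I$-holomorphic flow $\psi_s$, $s\in\R$, on $N$ with $\psi_s^*\Omega=e^s\Omega$, and with $\ell\circ\psi_s\le e^s\ell$ for $s\ge0$. The limits $\hat H=\lim_{s\to\infty}e^{-js}H\circ\psi_s$ exist locally uniformly. The function $\beta=\sum_H|\hat H|^{1/j}$ satisfies
$$\beta\circ\psi_s=e^s\beta,\qquad 1+\beta\asymp\ell\asymp1+{\rm dist},$$
where ${\rm dist}$ is the distance in $N$ from a fixed point.}

{\sl Proof of Claim 4}\quad The field $E$ is tangent to $\cal M$. Write $E=E'+E''$ according to $T{\cal M}={\cal K}\oplus{\cal K}^\perp$. By Claim 1, this splitting makes $\cal M$ locally a product of two hyperk\"ahler manifolds. The field $IE$ generates the circle action and preserves both distributions. So it is a sum of vector fields on the two factors, and then so is $E$. It follows that $|E''|$ is constant on $N$, and that $E'$ is an $I$-holomorphic field on $N$ with $L_{E'}\Omega=\Omega$.

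As $|E'\ell|\le\ell$, the flow $\psi_s$ of $E'$ is complete and $\ell\circ\psi_s\le e^{|s|}\ell$. By (\ref{hit}), for $s\ge0$,
$$\Big|\frac{d}{ds}\big(e^{-js}H\circ\psi_s\big)\Big|=e^{-js}|E''H|\circ\psi_s\lesssim e^{-s}\ell^{j-1}.$$
Hence $\hat H$ exists, is holomorphic, and satisfies $\hat H\circ\psi_s=e^{js}\hat H$ and $|\hat H-H|\lesssim\ell^{j-1}$. With (\ref{hit}) this gives $1+\beta\asymp\ell$.

Since $|d\ell|\le1$, we have $\ell\lesssim1+{\rm dist}$. Conversely, a point with $\beta=e^s\ge1$ is joined to the compact set $\{\beta\le1\}$ by a flow line of length $\lesssim\int_0^se^t\,dt$. This proves Claim 4.

{\bf Claim 5} {\sl $N$ carries a nonzero parallel vector field $\xi$ whose orbits are relatively compact.}

{\sl Proof of Claim 5}\quad Put $D_s=\{\beta\le e^s\}=\psi_s(D_0)$. These sets are compact and have nonempty interior. For large $s$, the set $D_s$ lies between two concentric balls with radii $\asymp e^s$.

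Consider the $I$-holomorphic functions of at most linear growth on $N$, modulo constants. This space is nonzero by Claim 3, finite dimensional by (E), and preserved by the $\psi_s$. So we may choose $F$ to be a common eigenvector:
$$F\circ\psi_s=\chi(s)F+{\rm const}.$$
The oscillation of $F$ on $D_s$ is $|\chi(s)|$ times its oscillation on $D_0$. It is $\lesssim e^s$ by linear growth. It is $\gtrsim e^s$ by the gradient estimate at a point where $dF\ne0$. Since $\chi$ is multiplicative, $|\chi(s)|=e^s$. The gradient estimate also shows that $|dF|$ is bounded.

Let $W$ be the holomorphic vector field of type $(1,0)$ with $\Omega(W,\cdot)=dF$. It is bounded, and $\psi_s$ multiplies it by a constant of modulus one. Therefore
$$|W(e^{-js}H\circ\psi_s)|=e^{-js}|WH|\circ\psi_s\lesssim e^{-s}\ell^{j-1},$$
and in the limit $W\hat H=0$. So the flows of ${\rm Re}\,W$ and ${\rm Im}\,W$ preserve every $D_s$. They also preserve $\Omega$, and hence the volume form, which is a constant multiple of the top power of $\Omega\wedge\bar\Omega$. Consequently the derivative of any smooth function along $W$ or $\bar W$ has integral zero over $D_0$.

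Put $u=|W|^2=-i\,\omega_I(W,\bar W)$. Since $\psi_s$ is isotopic to the identity, $\psi_s^*\omega_I-\omega_I=d\kappa$ for some 1-form $\kappa$. As $[W,\bar W]=0$,
$$u\circ\psi_s-u=-i\,d\kappa(W,\bar W)=-i\big(W\kappa(\bar W)-\bar W\kappa(W)\big).$$
This has integral zero over $D_0$. Since $\psi_s$ multiplies the volume form by a constant, the mean of $u$ over $D_s$ does not depend on $s$.

We now combine the Bochner formula with Li's mean value theorem, as in [CCM]. The function $u$ is a constant multiple of $|dF|^2$, and $\Delta|dF|^2=2|\nabla dF|^2$. So $u$ is bounded and subharmonic. By (E), the mean of the nonnegative function $\sup u-u$ over large balls tends to zero. By Bishop--Gromov volume comparison, the same holds for its mean over $D_s$. That mean is independent of $s$, so it vanishes, and $u$ is constant. Hence $\nabla dF=0$, and $\xi={\rm Re}\,W$ is the field required in Claim 5.

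{\bf Claim 6} {\sl For every $x\in\tilde C$, the matrix $h(\sigma,x)$ is constant along the orbits of $\xi$.}

{\sl Proof of Claim 6}\quad Normalize $|\xi|=1$. The parallel fields $\xi,I\xi,J\xi,K\xi$ are complete and commute. Through any point of $N$ they define an isometric immersion $\R^4\to N$ compatible with $I,J,K$. Let $z_1,z_2$ be orthonormal $J$-linear coordinates on $\R^4$. By (D), the Chern curvature of $h(\cdot,w)$ is $I$-invariant. As $I$ reverses the sign of $\omega_J$, this curvature is orthogonal to $\omega_J$. This means that
$$\sum_{\nu=1}^2\frac{\partial^2h}{\partial z_\nu\partial\bar z_\nu}=\sum_{\nu=1}^2\frac{\partial h}{\partial\bar z_\nu}\,h^{-1}\frac{\partial h}{\partial z_\nu}.$$
Expand in $w$ and $\bar w$. Both first derivatives on the right vanish at $w=0$ by Claim 2. So the Laplacian of $h_{kk'}$ on $\R^4$ is a polynomial in the coefficients of lower total degree and their first derivatives.

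By Claim 3, each $h_{kk'}$ has polynomial growth on $\R^4$. A function of polynomial growth whose Laplacian is a polynomial is itself a polynomial. By induction, all $h_{kk'}$ are polynomials on $\R^4$. By Claim 5 they are bounded on each line in the direction of $\xi$, hence constant on it. Since $h(\sigma,\cdot)$ is real analytic on the connected surface $\tilde C$, Claim 6 follows.

We can now finish the proof of Theorem 2. For $\gamma\in\pi_1(X)$ put
$$c(\gamma)=\sigma(\gamma)^{-1}\,\xi\sigma(\gamma).$$
Since $\xi$ is parallel, this is a $J$-holomorphic function on $N$. Lift $\gamma$ to $\pi_1(C)$. Then $h(\sigma,\gamma o)^{-1}=\sigma(\gamma)\sigma(\gamma)^\dagger$, and Claim 6 shows that $c(\gamma)$ is skew-Hermitian. A holomorphic function with skew-Hermitian values is constant. So $c(\gamma)$ does not depend on $\sigma\in N$. Differentiate the identity
\begin{equation}\label{coc}
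c(\gamma\delta)=\sigma(\delta)^{-1}c(\gamma)\sigma(\delta)+c(\delta)
\end{equation}
along $\xi$. We obtain
$$0=[\sigma(\delta)^{-1}c(\gamma)\sigma(\delta),c(\delta)]=[c(\gamma\delta),c(\delta)].$$
Hence all the matrices $c(\gamma)$ commute.

Let $\C^n=\bigoplus V_k$ be the decomposition into their joint eigenspaces. By (\ref{coc}), $\rho$ normalizes the span of the $c(\gamma)$, so it permutes the $V_k$. It does so transitively, being irreducible. Thus $\rho=e_*\rho'$, where $e:X'\to X$ is the covering given by the stabilizer of $V_1$, and $\rho'$ is the representation on $V_1$.

The cocycle $\gamma\mapsto\rho(\gamma)c(\gamma)\rho(\gamma)^{-1}$ has values in the permutation module $\bigoplus\C\,{\rm id}_{V_k}=e_*\C$. It defines a class
$$\eta\in H^1(X,e_*\C)=H^1(X',\C).$$
This class is nonzero, because its image in $H^1(X,{\rm End}\,\rho)$ is the tangent vector $\xi$. The cocycle is trace free, so $e_*\eta=0$. It vanishes on $\pi_1(Z)$, so $\eta$ vanishes in $H^1(Z,e_*\C)=H^1(Z\times_XX',\C)$. This is b), and the proof of Theorem 2 is complete.

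\section{References}

\noindent [BL]\quad Baldi, G. and Lam, Y.H.J.: Murphy's law in non-abelian Hodge theory. {\sl arXiv:2608.02875.}

\noindent [C]\quad Corlette, K.: Flat $G$-bundles with canonical metrics. {\sl J. Diff. Geom. 28 (1988), 361-382.}

\noindent [CCM]\quad Cheeger, J., Colding, T. and Minicozzi, W.: Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature. {\sl Geom. Funct. Anal. 5 (1995), 948-954.}

\noindent [CDY]\quad Cadorel, B., Deng, Y. and Yamanoi, K.: Hyperbolicity and fundamental groups of complex quasi-projective varieties. {\sl arXiv:2212.12225.}

\noindent [CY]\quad Cheng, S.Y. and Yau, S.T.: Differential equations on Riemannian manifolds and their geometric applications. {\sl Comm. Pure Appl. Math. 28 (1975), 333-354.}

\noindent [De]\quad Deligne, P.: La conjecture de Weil II. {\sl Publ. Math. IHES 52 (1980), 137-252.}

\noindent [Dr]\quad Drinfeld, V.: On a conjecture of Deligne. {\sl Moscow Math. J. 12 (2012), 515-542.}

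\noindent [EG]\quad Esnault, H. and Groechenig, M.: Cohomologically rigid local systems and integrality. {\sl Selecta Math. 24 (2018), 4279-4292.}

\noindent [EK]\quad Esnault, H. and Kerz, M.: A non-abelian version of Deligne's Fixed Part Theorem. {\sl arXiv:2408.13910.}

\noindent [GN]\quad Gocho, T. and Nakajima, H.: Einstein-Hermitian connections on hyper-K\"ahler quotients. {\sl J. Math. Soc. Japan 44 (1992), 43-51.}

\noindent [GS]\quad Gromov, M. and Schoen, R.: Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one. {\sl Publ. Math. IHES 76 (1992), 165-246.}

\noindent [H]\quad Hitchin, N.J.: The self-duality equations on a Riemann surface. {\sl Proc. London Math. Soc. 55 (1987), 59-126.}

\noindent [HH]\quad Hausel, T. and Hitchin, N.J.: Very stable Higgs bundles, equivariant multiplicity and mirror symmetry. {\sl arXiv:2101.08583.}

\noindent [JZ]\quad Jost, J. and Zuo, K.: Representations of fundamental groups of algebraic manifolds and their restrictions to fibers of a fibration. {\sl arXiv:math/0010296.}

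\noindent [KP]\quad Katzarkov, L. and Pantev, T.: Nonabelian $(p,p)$ classes. {\sl In: Motives, polylogarithms and Hodge theory, Part II, International Press, 2002.}

\noindent [L]\quad Li, P.: Large time behavior of the heat equation on complete manifolds with non-negative Ricci curvature. {\sl Ann. of Math. 124 (1986), 1-21.}

\noindent [LL]\quad Landesman, A. and Litt, D.: Canonical representations of surface groups. {\sl Ann. of Math. 199 (2024), 823-897.}

\noindent [LR]\quad Lasell, B. and Ramachandran, M.: Observations on harmonic maps and singular varieties. {\sl Ann. Sci. \'Ecole Norm. Sup. 29 (1996), 135-148.}

\noindent [LT]\quad Li, P. and Tam, L.F.: Linear growth harmonic functions on a complete manifold. {\sl J. Diff. Geom. 29 (1989), 421-425.}

\noindent [S1]\quad Simpson, C.: Higgs bundles and local systems. {\sl Publ. Math. IHES 75 (1992), 5-95.}

\noindent [S2]\quad Simpson, C.: The Hodge filtration on nonabelian cohomology. {\sl Proc. Symp. Pure Math. 62, Part 2 (1997), 217-281.}

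\noindent [S3]\quad Simpson, C.: Moduli of representations of the fundamental group of a smooth projective variety II. {\sl Publ. Math. IHES 80 (1994), 5-79.}

\noindent [SGA1]\quad Grothendieck, A.: Rev\^etements \'etales et groupe fondamental. {\sl Lecture Notes in Math. 224, Springer, 1971.}

\noindent [V]\quad Verbitsky, M.: Hypercomplex varieties. {\sl Comm. Anal. Geom. 7 (1999), 355-396.}

\end{document}
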